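\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hSt}{\widehat{\mathrm{St}}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title[Fixed point sets and centralizers]{Fixed point sets, centralizers and Lefschetz modules for the sporadic simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(G)$ be the complex of $p$-centric $p$-radical subgroups of a finite group $G$. We give a local condition under which the fixed point set of every $p$-subgroup $Q$ is equivariantly homotopy equivalent to $\Delta(C_G(Q))$. This formula holds for all sporadic simple groups at all primes with exactly one exception, the Lyons group at $p=2$. For $p=2$ and the other $25$ groups, we identify the fixed point sets and list all nontrivial vertices of the reduced Lefschetz module. Its principal block component is projective except for $HN$, $Fi_{23}$, $Fi_{24}'$ and the Monster.
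\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the complex $\Delta(G)$ of $p$-centric $p$-radical subgroups of a finite group $G$. For a group of Lie type in characteristic $p$ it is the Tits building. For most sporadic groups and $p=2$ it is equivalent to the standard $2$-local geometry of Benson and Smith \cite{BS}. The fixed point sets of $p$-subgroups control its reduced Lefschetz module, the analogue of the Steinberg module. We ask when
\begin{equation}\label{main}
\Delta(G)^Q\simeq_{N_G(Q)}\Delta(C_G(Q))\quad\text{for every $p$-subgroup $Q\le G$,}
\end{equation}
and we answer this question for every sporadic group at every prime.

Proving a conjecture of Grizzard, Maginnis and Onofrei \cite[Theorem 2.1]{MO1} showed for $M_{12}$, $J_2$, $HS$, $Co_3$, $Ru$ and $Suz$ that a noncentral involution fixes, up to homotopy, the geometry of the component of its centralizer. They also treated groups of parabolic characteristic $p$, for $|Q|=p$ in \cite{MO2} and for arbitrary $Q$ in \cite[Section 3]{MO3}. There it is assumed either that $O_p(QC_G(Q))$ contains a $p$-central element, or that $QC_G(Q)$ has a suitably embedded normal section of parabolic characteristic $p$. In \cite{MO3} they found, for twelve sporadic groups, a nonprojective summand of the Lefschetz module in a nonprincipal $2$-block. Sawabe \cite{Saw} bounded the orders of the vertices. Grizzard \cite{Gri} sorted the standard geometries by whether the principal block component has a projective character. He found one failure, for $O'N$, and left open $Co_1$, $Fi_{23}$, $Fi_{24}'$, $HN$, $B$ and $M$.

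\smallskip
Section 2 concerns arbitrary finite groups. Theorem \ref{general} proves \eqref{main} under a condition weaker than parabolic characteristic $p$, with no hypothesis on $C_G(Q)$, and shows that all vertices are then radical subgroups. Theorem \ref{components} passes from a centralizer to its components, however many there are. The poset maps we use are those of \cite{MO1} and \cite{TW}. We apply them to a collection $\cK(G)$, modelled on Henke's subcentric subgroups \cite{Hen}, which is defined by centralizers alone. A parallel comparison for linking systems occurs in \cite{BLO}.

In Section 3 we prove that \eqref{main} holds for a sporadic group $G$ if and only if $(G,p)\neq(Ly,2)$. In particular \eqref{main} is false for finite simple groups in general.

In Section 4 we take $p=2$ and $G\neq Ly$. Theorem \ref{fixed} identifies the fixed point set of every nontrivial $2$-subgroup; for groups of parabolic characteristic $2$ it overlaps with \cite{MO3}. Theorem \ref{modules} lists all nontrivial vertices. It corrects the count of summands given for $HS$ and $Suz$ in \cite[Theorem 2.11]{MO1}. It also shows that the principal block component is projective for $Co_1$ and $B$, and that for $HN$, $Fi_{23}$, $Fi_{24}'$ and $M$ not even its character is projective. For five groups there are summands with a vertex of order $2$ whose multiplicities we do not compute.

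The standard geometry is $G$-homotopy equivalent to $\Delta(G)$ for the twenty sporadic groups of parabolic characteristic $2$; see \cite[Chapter 8]{BS} and \cite[Section 1]{MO3}. For $J_1$, $McL$, $Ly$, $Co_3$, $O'N$ and $Fi_{23}$ our statements refer to $\Delta(G)$ only. Thus Grizzard's question is answered for five of his six remaining geometries, and for $Fi_{23}$ with $\Delta(G)$ as the geometry.

\smallskip
Group names follow the Atlas \cite{Atlas}, and local data for the sporadic groups are taken from \cite{Atlas} and \cite[Section 5.3]{GLS}. A $p$-subgroup $R$ is \emph{radical} if $R=O_p(N_G(R))$, and \emph{centric} if $Z(R)$ is a Sylow $p$-subgroup of $C_G(R)$. The trivial subgroup is allowed. We identify a poset with its order complex, and $\simeq_N$ denotes an $N$-homotopy equivalence. A group $H$ has \emph{characteristic $p$} if $C_H(O_p(H))\le O_p(H)$. It has \emph{parabolic characteristic $p$} if all $p$-local subgroups containing a Sylow $p$-subgroup have characteristic $p$. We use three standard facts.
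\begin{itemize}
\item[(C1)] If $H$ has characteristic $p$, so do its normal subgroups, and so does $C_H(P)$ for any $p$-group $P$ acting on $H$.
\item[(C2)] If one of $H$, $O^p(H)$ and $H/Z$ has characteristic $p$, where $Z$ is a central $p$-subgroup, then all three do.
\item[(C3)] If $K$ is of Lie type in characteristic $p$ and $K\le X\le\Aut(K)$, then $C_X(P)$ has characteristic $p$ for every $p$-subgroup $P\le X$ with $P\cap K\ne1$ (Borel--Tits; see \cite[3.1.4]{GLS}).
\end{itemize}

Let $k$ be an algebraically closed field of characteristic $p$. The \emph{reduced Lefschetz module} is the element $\tL_G(\Delta)=\sum_{i\ge-1}(-1)^iC_i(\Delta;k)$ of the Green ring. It is an invariant of the $G$-homotopy type. Its \emph{summands} are the indecomposable modules with nonzero coefficient, and its \emph{vertices} are their vertices. By \cite{Rob88} and \cite[Theorem 3.2]{Bro}:
\begin{itemize}
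\item[(G)] The Green correspondence matches the summands of $\tL_G(\Delta)$ having vertex $Q$ with the projective summands of $\tL_{N_G(Q)/Q}(\Delta^Q)$, and it preserves coefficients.
\end{itemize}

\section{Arbitrary finite groups}

\subsection{Fixed point sets}
Let $\cK(G)$ be the collection of $p$-subgroups $P$ such that $O^{p'}(C_G(P))$ has characteristic $p$. Consider the condition
\begin{itemize}
\item[$(*)$] if $R$ is centric and radical and $C_R(P)\le P\le R$, then $P\in\cK(G)$.
\end{itemize}

\begin{thm}\label{general}
Let $G$ be a finite group with Sylow $p$-subgroup $S$.

(a) Let $\cC$ be a collection of $p$-subgroups closed under $p$-overgroups. Then
$$\cC^Q\simeq_{N_G(Q)}\{P\in\cC\mid P\le C_G(Q)\}\quad\text{for every $p$-subgroup $Q$}$$
if and only if $Z(R)\in\cC$ for every radical $R\in\cC$. In that case every vertex of $\tL_G(\cC)$ is a radical subgroup outside $\cC$.

(b) If $G$ satisfies $(*)$, then \eqref{main} holds, and every vertex of $\tL_G(\Delta(G))$ is radical and not centric.

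(c) Condition $(*)$ holds if $Z(S)\in\cK(G)$, and also if $|S|\le p^3$.
\end{thm}

We have $Z(S)\in\cK(G)$ if $S$ is abelian, or if just one $p$-central element has a centralizer of characteristic $p$. This covers all groups of parabolic characteristic $p$, and also, for example, all symmetric groups at $p=2$.

\begin{lem}[Th\'evenaz and Webb]\label{remove}
Let a group $\Gamma$ act on $G$, and let $\cD\subseteq\cC$ be $\Gamma$-invariant sets of $p$-subgroups. If $\cC$ is closed under $p$-overgroups and its radical members lie in $\cD$, then $\cD\simeq_\Gamma\cC$.
\end{lem}

\begin{proof}
If $P\in\cC$ is not radical and $O=O_p(N_G(P))$, then $\cC_{>P}$ is equivariantly contracted by $X\ge N_X(P)\le N_X(P)O\ge O$. Apply \cite[Proposition 1.7]{TW}.
\end{proof}

\begin{lem}\label{K}
The collection $\cK(G)$ is closed under $p$-overgroups, and its radical members are the centric radical subgroups. Hence $\cK(G)\simeq_{\Aut(G)}\Delta(G)$.
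\end{lem}

\begin{proof}
Let $P\in\cK(G)$ and $H=O^{p'}(C_G(P))$. If $P$ is normal in a $p$-group $P'$, then $O^{p'}(C_G(P'))$ is normal in $C_H(P')$, so $P'\in\cK(G)$ by (C1). Closure follows by induction. If $P$ is radical, then $O_p(H)\le P$ is central in $H$. Hence $H=O_p(H)\le Z(P)$ and $P$ is centric. Conversely, $O^{p'}(C_G(R))=Z(R)$ for every centric $R$. Now use Lemma \ref{remove}.
\end{proof}

\begin{lem}\label{key}
Let $\cC$ be a collection closed under $p$-overgroups, let $Q$ be a $p$-subgroup, and put $N=N_G(Q)$. Let $\cC'$ be an $N$-invariant set of $p$-subgroups of $C_G(Q)$, closed under $p$-overgroups in $C_G(Q)$. Assume that $PQ\in\cC$ for all $P\in\cC'$, and that $C_R(Q)\in\cC'$ for all radical $R\in\cC$ containing $Q$. Then $\cC^Q\simeq_N\cC'$. Moreover, if $Q$ is a vertex of $\tL_G(\cC)$, then $Q$ is radical and $Q\notin\cC$.
\end{lem}

\begin{proof}
The map $P\mapsto PQ$ gives $\cC^Q\simeq_N\cC_{\ge Q}$. By Lemma \ref{remove},
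$$\cC_{\ge Q}\simeq_N\cD:=\{P\in\cC_{\ge Q}\mid C_P(Q)\in\cC'\}.$$
We have equivariant poset maps $\cD\to\cC'$, $P\mapsto C_P(Q)$, and $\cC'\to\cD$, $P\mapsto PQ$. They are homotopy inverse, since $QC_P(Q)\le P$ on $\cD$ and $C_{PQ}(Q)\ge P$ on $\cC'$.

If $Q\in\cC$, then $\cC_{\ge Q}$ is a cone, so $Q$ is not a vertex by (G). In general, the maps $P\mapsto N_P(Q)$ and then $P\mapsto PO_p(N)$ deform $\cD$ onto $\{P\in\cD\mid O_p(N)\le P\le N\}$. The group $O_p(N)$ acts trivially on this poset. So $\tL_{N/Q}(\cC^Q)$ has no projective summand unless $O_p(N)=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Put $\cC_0^Q=\{P\in\cC\mid P\le C_G(Q)\}$. If the condition on centers holds, Lemma \ref{key} applies with $\cC'=\cC_0^Q$, since $Z(R)\le C_R(Q)$ whenever $Q\le R$. Conversely, let $R\in\cC$ be radical and suppose that $\cC^R\simeq_{N_G(R)}\cC_0^R$. As $N_G(R)$ fixes $R\in\cC^R$, it fixes some $P\in\cC_0^R$. Then $P\le O_p(N_G(R))\cap C_G(R)=Z(R)$, so $Z(R)\in\cC$.

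(b) For $P\le C_G(Q)$, the centralizer of $P$ in $C_G(Q)$ is $C_G(PQ)$. Thus $P\in\cK(C_G(Q))$ if and only if $PQ\in\cK(G)$. If $R\ge Q$ is centric and radical, then $QC_R(Q)$ contains its centralizer in $R$, so it lies in $\cK(G)$ by $(*)$. Apply Lemma \ref{key} with $\cC=\cK(G)$ and $\cC'=\cK(C_G(Q))$, and then Lemma \ref{K}.

(c) Let $P$ and $R$ be as in $(*)$, with $R\le S$. Then $Z(S)\le Z(R)\le P$, which gives the first assertion. Suppose $|S|\le p^3$. If $R$ is abelian, then $P=R$. Otherwise $R=S$ and $|P|\ge p^2$, and $P$ is centric because $S$ is nonabelian.
\end{proof}

\begin{rem}
Part (a) applies to the Benson complex of any finite group. Let $\mathcal E$ be a union of classes of elements of order $p$, closed under nontrivial commuting products, and let $\cC$ consist of the $p$-subgroups meeting $\mathcal E$. For $P\in\cC$, choose $x\in P\cap\mathcal E$ with $C=C_P(x)$ of largest order. Then $(Z(C)\cap\mathcal E)\cup\{1\}$ is a nontrivial normal subgroup of $N_P(C)$, so it meets the center of $N_P(C)$. This forces $C=P$. Thus $\widehat P=(Z(P)\cap\mathcal E)\cup\{1\}$ is nontrivial, and $Z(P)\in\cC$. The contractions $A\le A\widehat P\ge\widehat P$ and the fiber theorem of \cite{TW} show that $\cC$ is equivalent to the Benson complex of $\mathcal E$.
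\end{rem}

\subsection{Components}
Call a nonabelian simple group $L$ of order divisible by $p$ \emph{strongly parabolic} if, for every $p$-central element $z$, no nontrivial $p'$-automorphism of $L$ centralizes $O_p(C_L(z))$. Groups of Lie type in characteristic $p$ have this property by (C3). So does a simple group of parabolic characteristic $p$ whose outer automorphism group is a $p$-group. We also need the condition
\begin{itemize}
\item[$(\dagger)$] every centric subgroup contains its centralizer.
\end{itemize}
By (C1), it holds in $G$ if $C_G(Z(S))$ has characteristic $p$. It passes from $G$ to $C_G(Q)$, because $PQ$ is centric in $G$ whenever $P$ is centric in $C_G(Q)$.

\begin{thm}\label{components}
Let $H$ satisfy $(\dagger)$ and $O_{p'}(H)=1$. Let $L_1,\dots,L_n$ be its components, and assume that each $\overline L_i=L_i/Z(L_i)$ is strongly parabolic. Then
$$\Delta(H)\simeq_{\Aut(H)}\Delta(\overline L_1)\times\dots\times\Delta(\overline L_n).$$
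In particular, if $C_G(Z(S))$ has characteristic $p$ and $H=C_G(Q)$ is as above, then $\Delta(G)^Q$ is $N_G(Q)$-homotopy equivalent to this product.
\end{thm}

\begin{proof}
Put $E=L_1\cdots L_n$, so that $Z(E)\le O_p(H)$. Bars denote images in $E/Z(E)=\prod\overline L_i$. Let $\mathcal Y_i$ be the set of $p$-subgroups of $\overline L_i$ containing a $p$-central element of $\overline L_i$. Let $\cD$ be the set of $p$-subgroups $P\le H$ with $\overline{P\cap L_i}\in\mathcal Y_i$ for all $i$. Send $P$ to $(\overline{P\cap L_i})_i$, and send a tuple to the product of its preimages in the $L_i$. One composite is the identity. The other sends $P$ to a subgroup of $PZ(E)$, and so is homotopic to the identity. Hence $\cD\simeq\prod\mathcal Y_i$.

We show that $\cD$ lies in $\cK(H)$ and contains all centric radical subgroups. Then $\cD\simeq\Delta(H)$ by Lemmas \ref{remove} and \ref{K}. The special case $H=\overline L_i$ gives $\mathcal Y_i\simeq\Delta(\overline L_i)$, and the theorem follows.

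Let $P\in\cD$, and choose $x_i\in P\cap L_i$ with $\overline x_i$ a $p$-central element. Let $J$ be the centralizer in $H$ of all the $\overline x_i$. It normalizes each $L_i$, and $O_p(J)$ contains $O_p(H)$ and the preimage of each $O_p(C_{\overline L_i}(\overline x_i))$. A $p'$-element of $J$ centralizing $O_p(J)$ therefore centralizes $F^*(H)=O_p(H)E$, and is trivial. So $J$ has characteristic $p$. By (C1) so does $C_H(x_1,\dots,x_n)=C_J(x_1,\dots,x_n)$. Hence $P\in\cK(H)$.

Let $R$ be centric and radical, so $Z(E)\le R$. Choose a Sylow $p$-subgroup $T\ge R$ of $H$, and let $W\le E$ be the preimage of the group of $T$-fixed elements of $Z(\overline{T\cap E})$. Then $\overline W$ projects nontrivially to every $\overline L_i$. The elements of $N_H(R)$ acting trivially on both $R/Z(E)$ and $Z(E)$ form a normal subgroup containing $W$. By $(\dagger)$ this is a $p$-group, so $W\le R$. Now $R\cap E$ is radical in $E$, so $\overline{R\cap E}$ is radical in $\prod\overline L_i$ and is the product of its projections. Thus $\overline{R\cap L_i}$ contains the projection of $\overline W$, and $R\in\cD$.
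\end{proof}

\section{Sporadic simple groups. Arbitrary primes}

\begin{thm}\label{all}
Let $G$ be a sporadic simple group and $p$ a prime. Then \eqref{main} holds if and only if $(G,p)\neq(Ly,2)$. When it holds, every vertex of $\tL_G(\Delta(G))$ is radical and not centric. If $p=2$ and $G\ne Ly$, then $G$ also satisfies $(\dagger)$.
\end{thm}

\begin{lem}\label{lift}
Let $U$ be a normal $2$-subgroup of a group $H$, centralized by $O^2(H)$, and let $Q\le H$ be a $2$-subgroup. Then $O^2(C_H(Q))$ is a central extension of $O^2(C_{H/U}(Q))$ by a $2$-group.
\end{lem}

\begin{proof}
An element of odd order in $C_{H/U}(Q)$ has a unique lift of odd order, and this lift is therefore centralized by $Q$. So the natural map is onto. Its kernel lies in $U$ and is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For odd $p$, the Sylow subgroup $S$ is nonabelian of order at least $p^4$ only in the following cases:
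\begin{itemize}
\item $p=3$ and $G$ is $J_3$, $McL$, $Suz$, $HN$, $Ly$, $Th$, $B$, $M$, a Conway group or a Fischer group;
\item $p=5$ and $G$ is $Co_1$, $HN$, $Ly$, $B$ or $M$;
\item $p=7$ and $G=M$.
\end{itemize}
In each case some $p$-central element has a centralizer of characteristic $p$ \cite[Section 5.3]{GLS}. The same is true for $p=2$ unless $G$ is $J_1$, $McL$, $Co_3$, $O'N$ or $Ly$. In $J_1$ we have $C_G(Z(S))=S$. By Theorem \ref{general}, only the last four groups remain, with $p=2$. In each of them $Z(S)=\langle z\rangle$ has order $2$. Put $C=C_G(z)$.

For the first three, let $R\le S$ be centric and let $C_R(P)\le P\le R$, so that $z\in Z(P)$. We show that $C_G(P)$ has characteristic $2$ if $P=R$ or if $R$ is radical. This gives both $(\dagger)$ and $(*)$.

\smallskip
$\mathbf{McL}$ and $\mathbf{Co_3}$. Here $C/\langle z\rangle$ is $L_4(2)$ or $Sp_6(2)$. We have $P\neq\langle z\rangle$, since otherwise $R=\langle z\rangle$, which is not centric. Apply (C3), Lemma \ref{lift} and (C2).

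\smallskip
$\mathbf{O'N}$. Here $C=4.L_3(4).2$, and the outer elements invert the normal cyclic subgroup of order $4$. If the image of $P$ in $L_3(4).2$ meets $L_3(4)$ nontrivially, we conclude as before. Otherwise $P$ has order at most $4$ or is nonabelian of order $8$; call such groups \emph{small}. A $2$-group with a small self-centralizing subgroup is small or has maximal class \cite[Propositions 1.8 and 10.17]{Ber}. Since $S$ contains $2^3$, it is of neither kind. So no centric subgroup is small, which settles the case $P=R$. If $P$ is small and $R$ is radical, then $R$ has maximal class and order at least $16$, so $\Aut(R)$ is a $2$-group. By $(\dagger)$, $N_G(R)$ is a $2$-group. Hence $R=N_G(R)=S$, a contradiction.

\smallskip
$\mathbf{Ly}$. Here $C=2.A_{11}$, which we view inside a double cover of $S_{11}$. Lifts of two disjoint permutations commute unless both permutations are odd, in which case their commutator is $z$. Let $V$ and $V'$ be the Klein four-groups on $\{1,2,3,4\}$ and $\{5,6,7,8\}$. Put $c=(5\,6\,7\,8)$, and let $Q\cong Q_8\circ C_4$ be the preimage of $V\times\langle c^2\rangle$. Since $Z(Q)$ is cyclic, $N_G(Q)\le C$. Thus $N_G(Q)$ contains and normalizes the preimage of $V\times V'$, and $Q$ is not radical.

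The centralizer of $V\times\langle c^2\rangle$ in $S_{11}$ is $V\times D_8\times S_3$. By the commutation rule, the elements whose lifts centralize $Q$ form $\langle c\rangle\times S_3$. So $C_G(Q)$ is the preimage of $\langle c\,(9\;10),\ (9\;10\;11)\rangle$, and $C_G(Q)\cong 3:8$. Therefore $Q\notin\cK(G)$, and $\Delta(C_G(Q))$ consists of three points.

An element of $G$ centralizing $C_G(Q)$ lies in $C$ and maps to an even permutation $\sigma c^i$, with $\sigma$ supported on $\{1,2,3,4\}$. It commutes with the lifts of $c\,(9\;10)$ only if $i$ is even. Its image thus lies in $A_4\times\langle c^2\rangle$, so $Q$ is a Sylow $2$-subgroup of $C_G(C_G(Q))$. Consequently, for every $2$-group $P>Q$, the group $C_G(P)$ is a proper subgroup of $3:8$. It is then cyclic, and $P\in\cK(G)$. So $\Delta(G)^Q\simeq\cK(G)_{\ge Q}$ is the poset of all $2$-groups properly containing $Q$. This is contractible because $Q$ is not radical. Hence \eqref{main} fails.
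\end{proof}

\section{Sporadic simple groups. Case $p=2$}

In this section $p=2$, the group $G\ne Ly$ is sporadic, and $\Delta=\Delta(G)$. A nontrivial $2$-subgroup $Q$ is \emph{exceptional} if $C_G(Q)$ does not have characteristic $2$. By (C1), nontrivial subgroups of exceptional groups are exceptional.

\subsection{Fixed point sets}
Table 4.1 lists the involution centralizers which are not of characteristic $2$, one for each class, in the groups $G$ and also in $HS.2$ and $Fi_{22}.2$. Each listed centralizer $C$ has $O_2(C)$ centralized by $O^2(C)$, and $Y=C/O_2(C)$ is almost simple. The first group $K_0$ in the third column is normal in $Y$.

Suppose $K_0$ is of Lie type. Then $|Y:K_0|_2\le2$, with equality exactly in the rows containing an arrow $K_0\to K_1$. In those rows, for an involution $u\in Y\setminus K_0$, we have $C_Y(u)=\langle u\rangle\times C_{K_0}(u)$. The group $C_{K_0}(u)$ either has characteristic $2$ or is $K_1$, and the latter case does occur; see \cite[Section 19]{AS} and \cite{Atlas}. The rank of $K_1$ is the number of orbits of $u$ on the vertex types of the building of $K_0$.

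\begin{center}
{\small
\begin{tabular}{|c|c|l|c|}
\hline
group & centralizer & types & ranks\\
\hline\hline
$J_1$ & $2\times A_5$ & $L_2(4)$ & $1$\\
$McL$ & $2.A_8$ & $L_4(2)$ & $3$\\
$M_{12}$ & $2\times S_5$ & $L_2(4)\to L_2(2)$ & $1,1$\\
$J_2$ & $2^2\times A_5$ & $L_2(4)$ & $1$\\
$HS$ & $2\times\Aut(A_6)$ & $Sp_4(2)\to Sz(2)$ & $2,1$\\
$Ru$ & $2^2\times Sz(8)$ & $Sz(8)$ & $1$\\
$Suz$ & $(2^2\times L_3(4)).2$ & $L_3(4)\to U_3(2)$ & $2,1$\\
$O'N$ & $4.L_3(4).2$ & $L_3(4)\to U_3(2)$ & $2,1$\\
$He$ & $2^2.L_3(4).2$ & $L_3(4)\to L_3(2)$ & $2,2$\\
$Co_1$ & $(2^2\times G_2(4)).2$ & $G_2(4)\to G_2(2)$ & $2,2$\\
$Fi_{22}$ & $2.U_6(2)$ & $U_6(2)$ & $3$\\
$B$ & $2.{}^2E_6(2).2$ & ${}^2E_6(2)\to F_4(2)$ & $4,4$\\
 & $(2^2\times F_4(2)).2$ & $F_4(2)\to{}^2F_4(2)$ & $4,2$\\
\hline
$Co_3$ & $2.Sp_6(2)$ & $Sp_6(2)$ & $3$\\
 & $2\times M_{12}$ & $M_{12}$ & \\
$Fi_{23}$ & $2^2.U_6(2).2$ & $U_6(2)\to Sp_6(2)$ & $3,3$\\
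 & $2.Fi_{22}$ & $Fi_{22}$ & \\
$Fi_{24}'$ & $2.Fi_{22}.2$ & $Fi_{22}$ & \\
$HN$ & $2.HS.2$ & $HS$ & \\
$M$ & $2.B$ & $B$ & \\
\hline
$HS.2$ & $[4].\Aut(A_6)$ & $Sp_4(2)\to Sz(2)$ & $2,1$\\
 & $2\times S_8$ & $L_4(2)\to Sp_4(2)$ & $3,2$\\
$Fi_{22}.2$ & $2.U_6(2).2$ & $U_6(2)\to Sp_6(2)$ & $3,3$\\
 & $2\times O_8^+(2):S_3$ & $O_8^+(2)\to Sp_6(2)$ & $4,3$\\
 & $2^2\times Sp_6(2)$ & $Sp_6(2)$ & $3$\\
\hline
\end{tabular}}

\vspace*{.3cm}
{\it Table 4.1: Involution centralizers not of characteristic $2$}
\end{center}

\begin{thm}\label{fixed}
Let $Q$ be a nontrivial $2$-subgroup of $G$. If $Q$ is not exceptional, then $\Delta^Q$ is contractible. If $Q$ is exceptional, then $\Delta^Q\simeq_{N_G(Q)}\Delta(K)$ for a group $K$ in the third column of Table 4.1, which we call the type of $Q$. Either $K$ is of Lie type and $\Delta(K)$ is its building, or $|Q|=2$ and $(G,K)$ is one of
$$(Co_3,M_{12}),\quad(HN,HS),\quad(Fi_{23},Fi_{22}),\quad(Fi_{24}',Fi_{22}),\quad(M,B).$$
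In particular, the fixed point set of any involution is equivalent to the complex of the simple quotient of the component of its centralizer, and is contractible if there is no component.
\end{thm}

\begin{proof}
By Theorem \ref{all}, $\Delta^Q\simeq\Delta(C_G(Q))$, and $C_G(Q)$ satisfies $(\dagger)$. If $Q$ is not exceptional, this complex is a cone on $O_2(C_G(Q))$. So let $Q$ be exceptional. We determine $C_G(Q)$ by a descent which will be used again below.

Let $T$ be a Sylow $2$-subgroup of $N_G(Q)$. Choose an involution $t\in Q\cap Z(T)$ and put $C=C_G(t)$. By (C1), $C$ occurs in the table. If its row is of Lie type, put $H=C$. If its row is sporadic and $Q=\langle t\rangle$, we have one of the five listed pairs, and Theorem \ref{components} gives the result. Otherwise choose an involution $v\in(Q/\langle t\rangle)\cap Z(T/\langle t\rangle)$, and let $H$ be the preimage in $C$ of the centralizer of $v$ in $C/\langle t\rangle$. By (C1) and (C2), that centralizer occurs in the table, and its row is of Lie type.

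In both remaining cases $H$ contains $T$ and $C_G(Q)$, the group $U=O_2(H)$ is centralized by $O^2(H)$, and $H/U$ is the group $Y$ of a row of Lie type. Let $\overline Q$ be the image of $Q$ in $Y$. By Lemma \ref{lift} and (C2), $C_Y(\overline Q)$ is not of characteristic $2$. By (C3), $\overline Q\cap K_0=1$. So either $\overline Q=1$, and we put $K=K_0$, or $\overline Q=\langle u\rangle$ with $C_{K_0}(u)=K_1$, and we put $K=K_1$. By Lemma \ref{lift}, $O^2(C_G(Q))$ is a central extension by a $2$-group of $O^2(K)$, or of $O_8^+(2):3$ when $K=O_8^+(2)$.

If $K$ is nonsolvable, then $O_{2'}(C_G(Q))=1$, and $C_G(Q)$ has a single component $F$, with $F/Z(F)\cong K'$. Theorem \ref{components}, applied to $C_G(Q)$ and to $K$, gives $\Delta(C_G(Q))\simeq\Delta(K')\simeq\Delta(K)$.

Otherwise $K$ is $L_2(2)$, $Sz(2)$ or $U_3(2)$, a Frobenius group with kernel of order $n=3$, $5$ or $9$. Then $F=O^2(C_G(Q))$ has order $n$, and each $2$-element of $C_G(Q)$ acts on $F$ either trivially or without nontrivial fixed points. So the only radical subgroups of $C_G(Q)$ are $O_2(C_G(Q))$ and the Sylow $2$-subgroups. The former centralizes $F$, so it is not centric by $(\dagger)$. Thus $\Delta(C_G(Q))$ is a set of $n$ points permuted regularly by $F$, which is the building of $K$.
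\end{proof}

\subsection{Reduced Lefschetz modules}

\begin{thm}\label{modules}
If $G$ does not occur in Table 4.2, then $\tL_G(\Delta)$ is projective. Otherwise its nontrivial vertices are, up to conjugacy, exactly the groups in that table.

(a) Each unstarred group is the vertex of exactly one summand. This summand has the coefficient shown and lies in a nonprincipal block. For the groups in the second column, the vertex is a defect group of that block.

(b) A starred group $Q$ has sporadic type $K$. The summands with vertex $Q$ correspond, with their coefficients, to the projective summands of $\tL_{C_G(Q)/Q}(\Delta(K))$.

(c) The principal block component of $\tL_G(\Delta)$ is projective unless $G$ is $HN$, $Fi_{23}$, $Fi_{24}'$ or $M$. For these four groups, its character is nonzero at some element of even order.
\end{thm}

\begin{center}
{\small
\begin{tabular}{|l|l|l|}
\hline
$G$ & maximal vertices & other nontrivial vertices\\
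\hline\hline
$J_1$, $McL$, $Fi_{22}$ & $2\ (+1)$ & \\
$M_{12}$, $J_2$, $Ru$ & $2^2\ (+1)$ & \\
$He$, $Co_1$, $B$ & $D_8\ (-1)$ & \\
$HS$ & $2^2\ (+1)$ & $2\ (-1)$\\
$Suz$ & $D_8\ (+1)$ & $2^2\ (-1)$\\
$O'N$ & $D_8\ (+1)$ & $4\ (-1)$\\
$Co_3$ & $\langle2A\rangle\ (+1)$,\ \ $2^3\ (+1)$ & $\langle2B\rangle^*$\\
$Fi_{23}$ & $D_8\ (+1)$ & $\langle2A\rangle^*$\\
$Fi_{24}'$ & $D_8\ (+1)$ & $2^2\ (-1)$,\ \ $\langle2A\rangle^*$\\
$HN$ & $SD_{16}\ (+1)$ & $D_8\ (-1)$,\ \ $2^2\ (+1)$,\ \ $\langle2A\rangle^*$\\
$M$ & $SD_{16}\ (-1)$ & $\langle2A\rangle^*$\\
\hline
\end{tabular}}

\vspace*{.3cm}
{\it Table 4.2: Vertices of $\tL_G(\Delta)$, with coefficients}
\end{center}

We begin with the action of outer automorphisms on a building.

\begin{lem}\label{building}
Let $K$ be of Lie type and rank $r$ in characteristic $2$, and let $K\le X\le\Aut(K)$ with $|X:K|_2\le2$. The Steinberg module $\St$ has an extension $\hSt$ to $X$ with the following properties.

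(i) If $|X:K|$ is odd, the projective part of $\tL_X(\Delta(K))$ is $(-1)^{r-1}\hSt$.

(ii) Suppose an involution of $X/K$ has $r_1$ orbits on the vertex types. Then the projective part is $(-1)^{r-1}P_X(\hSt)$ if $r-r_1$ is odd, and zero otherwise. Here $P_X$ denotes the projective cover.
\end{lem}

\begin{proof}
Let $e\in kK$ be the block idempotent of $\St$; it is central in $kX$. Over $K$, each chain module is a sum of modules $\mathrm{Ind}_P^Kk$ with $P$ parabolic. These are summands of $\mathrm{Ind}_S^Kk$, where $S$ is a Sylow $2$-subgroup of $K$. The projective cover of a simple module $V$ is a summand of $\mathrm{Ind}_S^Kk$ only if $V|_S$ has a free summand \cite[Theorem 3]{Rob89}. As $\dim V^S=1$, this forces $V=\St$. So $(1-e)\tL_X(\Delta(K))$ has no projective summand.

The module $\St$ occurs once in $\mathrm{Ind}_P^Kk$ if $P$ is a Borel subgroup, and otherwise not at all. Let $\hSt$ be the image of $e$ on the permutation module of the chambers. Let $\Sigma$ be the poset of nonempty proper sets of vertex types, an $(r-2)$-sphere on which $A=X/K$ acts. Now $\Delta(K)$ is the barycentric subdivision of the building. A simplex of it which involves a chamber consists of that chamber and a possibly empty chain in $\Sigma$. Hence
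$$e\,\tL_X(\Delta(K))=-\hSt\otimes\tL_A(\Sigma).$$
Tensoring with $\hSt$ is an equivalence from $kA$-modules to $ekX$-modules, so it remains to compute $-\tL_A(\Sigma)$.

An element of $A$ with $m$ orbits on the types fixes an $(m-2)$-sphere. So $-\tL_A(\Sigma)$ has constant Brauer character $(-1)^{r-1}$, which gives (i). In case (ii), its Brauer quotient at an involution has constant Brauer character $(-1)^{r_1-1}$. These characters determine it, by Conlon's theorem \cite[Section 5.5]{Ben}. Since $P_A(k)=k[A/O^2(A)]$ has dimension $2$,
$$-\tL_A(\Sigma)=(-1)^{r_1-1}k+\tfrac12\big((-1)^{r-1}-(-1)^{r_1-1}\big)P_A(k).\qedhere$$
\end{proof}

\begin{lem}\label{cases}
Let $Q$ be exceptional, with type $K$ a group of Lie type and rank $r$. Put $N=N_G(Q)$, and let $F$ be as in the proof of Theorem \ref{fixed}. Exactly one of the following holds.

(0) $Q$ is not a Sylow $2$-subgroup of $C_G(F)$. Then $Q$ is neither a vertex nor a maximal exceptional subgroup.

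(I) $Q$ is a maximal exceptional subgroup. Then it is the vertex of exactly one summand, with coefficient $(-1)^{r-1}$.

(II) $Q$ is a Sylow $2$-subgroup of $C_G(F)$, but is not maximal exceptional. Then $Q=U$ in the descent, for a row with an arrow $K\to K_1$. It is a vertex if and only if the two ranks have different parity. It is then the vertex of exactly one summand, with coefficient $(-1)^{r-1}$.

All these summands lie in nonprincipal blocks. In case (I), $Q$ is a defect group of the block.
\end{lem}

\begin{proof}
In case (0) there is a $2$-group $P$ with $Q<P\le C_N(F)$. It is exceptional, since $F\trianglelefteq C_G(P)$. It also acts trivially on $\Delta(K)$. (For solvable $K$, it fixes one of the $n$ points and commutes with the transitive group $F$.) So $\tL_{N/Q}(\Delta^Q)$ has no projective summand.

Now let $Q$ be a Sylow $2$-subgroup of $C_G(F)$, and use the notation of the descent. As $U$ centralizes $F$ and is normalized by $Q$, we have $U\le Q$. So $N_H(Q)/Q$ is $Y$ if $\overline Q=1$, and is $K$ otherwise. This group contains $T/Q$ and acts faithfully on $\Delta(K)$. Hence the kernel of the action of $N/Q$ on $\Delta(K)$ has odd order. The induced group $X$ contains $K$, and $|X:K|_2\le2$, with equality exactly when $\overline Q=1$ and the row has an arrow.

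If equality holds, then $Q$ lies properly in an exceptional subgroup of type $K_1$, and (II) follows from Lemma \ref{building}(ii) and (G). If $|X:K|$ is odd, then every $P$ with $Q<P\le T$ has image in $Y$ meeting $K_0$ nontrivially. Such a $P$ is not exceptional, so $Q$ is maximal. For nonsolvable $K$, (I) follows from Lemma \ref{building}(i). For solvable $K$, the Lefschetz module of the $n$ points is itself a module $\hSt$ restricting to $\St$, and so is simple and projective.

The restriction of $\hSt$ to the normal subgroup $F$ has no constituent in the principal block of $F$. Thus $\hSt$ lies in a nonprincipal block $b$ of $N$. The summand lies in $b^G$, which is nonprincipal by Brauer's third main theorem. A group of characteristic $2$ has only one block, so every nontrivial defect group of a nonprincipal block of $G$ is exceptional. A defect group of $b^G$ contains $Q$, and therefore equals $Q$ in case (I).
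\end{proof}

\begin{lem}\label{principal}
For $K=HS$, $Fi_{22}$ and $B$, the principal block component of the Lefschetz character of $\Delta(K)$ is nonzero.
\end{lem}

\begin{proof}
For $HS$ this is a computation of Lux recorded in \cite[Section 4]{Gri}. For $Fi_{22}$ it is contained in \cite[Proposition 5.1(a)]{MO2}.

Let $\psi(g)=\widetilde\chi(\Delta(B)^g)$ be the Lefschetz character for $B$. We evaluate it on the standard geometry \cite{BS}, whose five types of vertices have stabilizers
\begin{gather*}
2^{1+22}.Co_2,\qquad 2^{2+10+20}.(M_{22}{:}2\times S_3),\qquad[2^{35}].(S_5\times L_3(2)),\\
[2^{30}].L_5(2),\qquad 2^{9+16}.Sp_8(2).
\end{gather*}
Let $g$ have order $31$. It fixes only vertices of the fourth type. The normalizer of $\langle g\rangle$ is $31{:}15$ in $B$ and $31{:}5$ in such a stabilizer, so $g$ fixes three vertices and $\psi(g)=2$. By \cite{Bra}, the only rational values of irreducible characters at $g$ are $0$ and $\pm1$. So neither $\psi$ nor $-\psi$ is irreducible.

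Let $x$ have order $13$, so that $N_B(\langle x\rangle)=13{:}12\times S_4$. It fixes no vertex, so $\psi(xs)=-1$ for all $s\in S_4$. By \cite{Bra}, there is one $13$-block $\beta_\theta$ of defect one for each of the five irreducible characters $\theta$ of $S_4$. It has $13$ characters, and they satisfy $\chi(xs)=\varepsilon_\chi\theta(s)$ with $\varepsilon_\chi=\pm1$. The sum $f_\theta=\sum_{\chi\in\beta_\theta}\varepsilon_\chi\chi$ vanishes on $13$-regular elements.

We claim that each $\beta_\theta$ contains a character outside the principal $2$-block. Take an involution $z\in O_2(S_4)$, so that $\theta(z)\ne0$. Since $13$ divides $|C_B(z)|$, this centralizer is one of the two in Table 4.1. Let $\varphi$ be the Brauer character of its extended Steinberg module, which lies in a nonprincipal block. By Brauer's second and third main theorems, every $\chi$ in the principal $2$-block of $B$ satisfies
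$$\sum_y\chi(zy)\varphi(y^{-1})=0,$$
where $y$ runs over the elements of odd order in $C_B(z)$. Now replace $\chi$ by $f_\theta$. Since $C_{S_4}(z)$ is a $2$-group, only the elements $y$ of order $13$ contribute. Each contributes $13\,\theta(z)\varphi(x)$, because $\varphi$ is rational. Also $\varphi(x)\equiv\varphi(1)\not\equiv0\pmod{13}$. So the sum is nonzero, which proves the claim.

The group $B$ has just one nonprincipal $2$-block, with five characters \cite{Lan}. So there is exactly one of them, say $\chi_\theta$, in each $\beta_\theta$. If $\psi=\sum m_\theta\chi_\theta$, then $\sum\pm m_\theta\theta=-1$ on $S_4$. Hence $\psi=\pm\chi_\theta$ with $\theta$ trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
By Theorem \ref{fixed} and (G), every nontrivial vertex is exceptional. This proves the first assertion, and also the correspondence in (b).

\emph{Maximal exceptional subgroups.} A subgroup of sporadic type is not maximal. So by Lemma \ref{cases} every maximal exceptional subgroup is a defect group of a nonprincipal block. By Landrock \cite{Lan}, the nonprincipal blocks of positive defect are the following: one for each entry in the second column of Table 4.2, with that defect group; one of defect $1$ in $Fi_{23}$; and one of defect $2$ in $Fi_{24}'$. The rows for $Fi_{23}$ and $Fi_{22}.2$ in Table 4.1 show that the last two defect groups are not maximal exceptional. The group $\langle2A\rangle\le Co_3$ is maximal exceptional by (C3). Every other entry in the second column is a largest defect group of a nonprincipal block, and so is maximal exceptional. Its order and Table 4.1 determine its type, and hence the coefficient.

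\emph{Case (II).} The rank changes parity along exactly six arrows. They occur in the rows for $HS$, $Suz$ and $O'N$, in both rows for $HS.2$, and in the second row for $Fi_{22}.2$. Each row determines one class of subgroups $U$, of order $2$, $4$, $4$, $8$, $4$ and $4$ respectively. By Table 4.1, this is the largest order of a subgroup of $G$ of that type. So $U$ is a Sylow $2$-subgroup of $C_G(F)$, and it is in case (II). The subgroups $A_4\times A_8\le HN$ and $A_4\times O_8^+(2)\le Fi_{24}'$ show that the last two groups $U$ are four-groups. The group of order $8$ contains a four-group and lies in $SD_{16}$, so it is dihedral. Lemma \ref{cases} now gives (a), and shows that only subgroups of sporadic type can be further vertices.

\emph{Sporadic types.} By (a), the principal block component is projective whenever $G$ has no subgroup of sporadic type. This applies to $M_{12}$, $HS$, $Fi_{22}$ and $B$, so for these groups that component is determined by its Brauer character.

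Let $Q=\langle t\rangle$ have sporadic type $K$, and let $b_0$ denote principal block idempotents. By the third main theorem, the Brauer quotient of $b_0\tL_G(\Delta)$ at $Q$ is $b_0\tL_{C_G(t)}(\Delta^t)$. The component of $C_G(t)$ has $2$-power index, and the restriction of this virtual module to it is the inflation of $b_0\tL_K(\Delta(K))$.

If $K$ is $HS$, $Fi_{22}$ or $B$, the latter has nonzero Brauer character by Lemma \ref{principal}. So the character of $b_0\tL_G(\Delta)$ is nonzero at $ty$ for some $y\in C_G(t)$ of odd order. Hence $b_0\tL_G(\Delta)$ has a nonprojective summand, and by (a) its vertex is $Q$.

Finally let $G=Co_3$ and $K=M_{12}$. The Lefschetz character of $M_{12}$ has degree $-496$ and lies in the nonprincipal block \cite[Section 4]{Gri}. So $b_0\tL_K(\Delta(K))=0$, and no summand with vertex $Q$ lies in the principal block of $G$. The only nonprojective summand of $\tL_K(\Delta(K))$ has coefficient $+1$, so the negative degree forces a projective summand. Thus $Q$ is a vertex.
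\end{proof}

\begin{rem}
It is stated in \cite[Theorem 2.11]{MO1} that $HS$ and $Suz$ have only one nonprojective summand. The need for a second can be seen directly. If there were only one, $V$ with coefficient $m$, then $\widetilde\chi(\Delta^Q)=m\dim V(Q)$ for all $Q\neq1$, where $V(Q)$ is the Brauer quotient. These numbers would all have the same sign. But they take the values $-16$ and $4$ for $HS$, and $-64$ and $8$ for $Suz$. The reason is Lemma \ref{building}(ii): when an automorphism interchanges two vertex types, the Lefschetz module of a building need not equal its homology, up to sign, in the Green ring.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and G. M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. 63 (1976), 1--91.

\bibitem{Ben} D. J. Benson, \emph{Representations and Cohomology I}, Cambridge University Press, 1991.

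\bibitem{BS} D. J. Benson and S. D. Smith, \emph{Classifying Spaces of Sporadic Groups}, Math. Surveys Monogr. 147, Amer. Math. Soc., 2008.

\bibitem{Ber} Y. Berkovich, \emph{Groups of Prime Power Order}, Vol. 1, de Gruyter, 2008.

\bibitem{Bra} R. Brauer, \emph{On groups whose order contains a prime number to the first power I}, Amer. J. Math. 64 (1942), 401--420.

\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem{Bro} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985), 401--408.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

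\bibitem{Gri} R. P. Grizzard, \emph{On non-projective block components of Lefschetz characters for sporadic geometries}, arXiv:math/0701125.

\bibitem{Hen} E. Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. 371 (2019), 3325--3373.

\bibitem{Lan} P. Landrock, \emph{The non-principal $2$-blocks of sporadic simple groups}, Comm. Algebra 6 (1978), 1865--1891.

\bibitem{MO1} J. Maginnis and S. Onofrei, \emph{On fixed point sets and Lefschetz modules for sporadic simple groups}, arXiv:0802.2333.

\bibitem{MO2} J. Maginnis and S. Onofrei, \emph{On fixed point sets of distinguished collections for groups of parabolic characteristic}, arXiv:0711.4347.

\bibitem{MO3} J. Maginnis and S. Onofrei, \emph{On the vertices of indecomposable summands of certain Lefschetz modules}, arXiv:1109.5761.

\bibitem{Rob88} G. R. Robinson, \emph{Some remarks on permutation modules}, J. Algebra 118 (1988), 46--62.

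\bibitem{Rob89} G. R. Robinson, \emph{On projective summands of induced modules}, J. Algebra 122 (1989), 106--111.

\bibitem{Saw} M. Sawabe, \emph{On the reduced Lefschetz module and the centric $p$-radical subgroups II}, J. London Math. Soc. (2) 73 (2006), 126--140.

\bibitem{TW} J. Th\'evenaz and P. J. Webb, \emph{Homotopy equivalence of posets with a group action}, J. Combin. Theory Ser. A 56 (1991), 173--181.

\end{thebibliography}

\end{document}
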